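\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sec}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Hs}{\mathcal H}
\newcommand{\gD}{{}^{\gamma}\!\Delta}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\diag}{\operatorname{diag}}

\title{Aguilar-Balslev-Combes theorem on all sheets for the Laplacian
on a manifold with an axial analytic asymptotically cylindrical end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Laplacian on a manifold with an asymptotically cylindrical end whose metric is analytic in the axial variable in a sector $|\arg z|<\alpha$ and converges at an arbitrary rate. Complex scaling continues the resolvent only to those sheets of the Riemann surface of the thresholds that are adjacent to the physical sheet. We prove that for every $\alpha>0$ the resolvent matrix elements continue meromorphically to an explicit domain which meets every sheet. For $\alpha<\pi/2$ this domain is optimal: for some metrics its whole boundary is a natural boundary. If the metric is analytic and convergent at infinity in sectors of all angles, as happens for power and logarithmic tails, the continuation exists on the entire universal covering of the plane punctured at the thresholds. In all cases the poles are identified with the eigenvalues of deformations of the Laplacian, whose essential spectra we compute.
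\end{abstract}

\section{Introduction}

Let $(\M,\mathsf g)$ be a manifold with an asymptotically cylindrical end. Thus, outside a compact set, $\M$ is a semi-cylinder $\R_+\times\Omega$, and $\mathsf g$ tends to a product metric $dx\otimes dx+\mathfrak h$ as $x\to\infty$. Let $\Delta\geq0$ be the Laplacian on functions, with the Dirichlet or the Neumann condition if there is a boundary. The distinct eigenvalues $\nu_1<\nu_2<\dots$ of the Laplacian on $(\Omega,\mathfrak h)$ are its thresholds. We ask how far the matrix elements $((\Delta-\mu)^{-1}F,G)$ can be continued in $\mu$.

For product ends, and for ends with an expansion in powers of $e^{-x}$, the answer goes back to Guillop\'e~\cite{Gu} and Melrose~\cite{Me}. The continuation exists on the Riemann surface $Z$ of all the roots $\kappa_j=\sqrt{\nu_j-\mu}$. The sheets of $Z$ are labelled by the finite sets $J\subset\mathbb N$ of the roots that have changed sign. When the metric converges at a power rate, the resolvent has been studied up to the real axis, e.g.~\cite{CD,IKL,RT}. To pass through the axis one assumes analyticity and uses the complex scaling of Aguilar, Balslev and Combes~\cite{AC,BC}; see~\cite{DEM} for curved strips.

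The closest earlier result is due to Kalvin~\cite[Theorem~3.2]{K1}; see also~\cite{K2,K3}. He assumes that $\mathsf g$ is analytic in $x$ in a sector $|\arg z|<\alpha$, imposes no rate of convergence, and continues the matrix elements to the complement of the rays $\nu_j+e^{-2i\theta}[0,\infty)$, $|\theta|<\alpha$. His theorem is stated for $\alpha<\pi/4$. He remarks that it extends to $\alpha<\pi/2$, and that at $\pi/2$ the scaled operator ceases to be elliptic. Since a dilation turns all the rays through the same angle, it reaches only the sheets with $J=\{1,\dots,N\}$. These are $N+1$ of the $2^N$ sheets generated by the first $N$ thresholds.

In this paper we prove the following.
\begin{itemize}
\item For $0<\alpha\leq\pi/2$, and in particular under the assumptions of~\cite{K1}, the matrix elements continue to the domain
$Z_\alpha=\{|\arg\kappa_j|<\pi/2+\alpha\text{ for all }j\}\subset Z$. It contains two sectors of opening $2\alpha$ in every unphysical sheet, and $Z_{\pi/2}$ is dense in $Z$.
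\item For $\alpha<\pi/2$ the domain $Z_\alpha$ cannot be enlarged at any boundary point.
\item The angle $\pi/2$ is no barrier for the continuation. If $\alpha$ can be taken arbitrarily large on the Riemann surface of the logarithm, the matrix elements continue to the universal covering of $\C\setminus\{\nu_j\}$. This applies to the explicit examples of~\cite{K1}, including the one in which the metric converges like $1/\log x$.
\end{itemize}
Continuation to all sheets has been studied for systems with finitely many channels, when the interaction has a holomorphic kernel in momentum space~\cite{Mo} or a Coulomb tail~\cite{RE}. We know of no earlier result of this kind for general slowly converging metrics, which couple infinitely many channels through the principal part of the operator.

Instead of the axis of the end we deform the contour of integration in the dual variable, so that it passes each point $\pm\sqrt{\mu-\nu_j}$ on a prescribed side. Distortions in momentum space were used for Schr\"odinger operators by Sigal~\cite{Si}, Cycon~\cite{Cy} and Nakamura~\cite{Na}. As in the work of Helffer and Sj\"ostrand~\cite{HS}, we keep the differential operator and change the function space. The proof has three steps: (i) multiplication by an analytic coefficient is bounded in the new spaces; (ii) the Laplacian is Fredholm in them; (iii) solutions do not change when the contour is moved. Step (i) is a variant of the theorem of McIntosh and Qian~\cite{MQ} on convolutions on Lipschitz graphs. Our contours may wind arbitrarily, and we give a direct proof. The main difficulty lies in steps (ii) and (iii): on a winding contour the tail of the metric need not be a small operator, however far out it is cut off, and it is not relatively compact either.

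The paper is organized as follows. Section~\ref{s2} describes the manifolds, and Section~\ref{s3} contains the statement and a discussion of the theorem. The function spaces are studied in Section~\ref{s4} and the multiplication operators in Section~\ref{s5}. The essential spectrum is found in Section~\ref{s6}. The continuation is constructed in Section~\ref{s7}, and the metrics with a natural boundary in Section~\ref{s8}.

\section{Manifolds with axial analytic ends of arbitrary angle}\label{s2}

Let $\Omega$ be a smooth compact manifold of dimension $n\geq1$, possibly with boundary. Let $\M$ be a smooth manifold which is the union of a compact part and the end $\Pi=\R_+\times\Omega$. On $\Pi$ we write a smooth Riemannian metric as
\[
\mathsf g=\mathfrak g_0\,dx\otimes dx+2\mathfrak g_1\otimes dx+\mathfrak g_2,
\]
where $\mathfrak g_k(x)$ is a covariant tensor field of rank $k$ on $\Omega$. On the Riemann surface of the logarithm we consider the sets
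\[
\Sec_\alpha=\{z:|\arg z|<\alpha\},\qquad
\Sec_{\beta,R}=\{z:|z|\geq R,\ |\arg z|\leq\beta\}.
\]
For $\alpha\leq\pi$ we regard $\Sec_\alpha$ as a subset of $\C\setminus\{0\}$.

\begin{defn}\label{end}
Let $0<\alpha\leq\infty$. The end is \emph{axial analytic asymptotically cylindrical of angle $\alpha$} if for every $0<\beta<\alpha$ there is $R>0$ such that:
\begin{itemize}
\item[i.] each $\mathfrak g_k$ extends holomorphically to a neighborhood of $\Sec_{\beta,R}$, with values in the Banach space of continuous complex tensor fields on $\Omega$;
\item[ii.] $(\mathfrak g_0,\mathfrak g_1,\mathfrak g_2)(z)\to(1,0,\mathfrak h)$ uniformly on $\Omega$ as $|z|\to\infty$ in $\Sec_{\beta,R}$, where $\mathfrak h$ is a Riemannian metric on $\Omega$.
\end{itemize}
\end{defn}

The ends of~\cite[Definition~2.1]{K1} satisfy these conditions with the same $\alpha$. Convergence of the first derivatives along $\Omega$, which is required there, will not be needed.

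Since $\log(z+c)=\log z+\log(1+c/z)$, the functions $(z+c)^{-p}$ with $p>0$ and $1/\log(z+c)$ are holomorphic and tend to zero in every $\Sec_{\beta,R}$ with large $R$. Hence we have $\alpha=\infty$ for the tubes in $\R^{n+1}$ considered in~\cite[Section~2]{K1}, whose ends are parametrized by
\[
\bigl(x,\ (x+3)^{1-p}v+(1+(x+3)^{-q})y\bigr)\quad\text{or}\quad
\Bigl(x+\int_0^x\frac{dt}{\log(t+4)},\ y+\frac{y}{\log(x+5)}\Bigr).
\]
Here $y\in\Omega\subset\R^n$, $v\in\R^n$, and $p,q>0$. We also have $\alpha=\infty$ for every asymptotically cylindrical metric given at infinity by a convergent series in $1/x$.

Throughout, ``local'' means on compact subsets, the boundary included. In the Dirichlet case the notation $H^1$ or $H^1_{\rm loc}$ includes vanishing on the boundary. The Laplacians $\Delta$ on $(\M,\mathsf g)$ and $\Delta_\Omega$ on $(\Omega,\mathfrak h)$ are the selfadjoint operators with form domain $H^1$. The thresholds $\nu_j$ are the distinct eigenvalues of $\Delta_\Omega$.

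\section{Aguilar-Balslev-Combes theorem on all sheets}\label{s3}

Before stating the theorem we introduce contours, the deformed Laplacian, analytic vectors, and the surface $Z_\alpha$.

A \emph{contour} is a smooth injective map $\gamma:\R\to\C$ such that $\gamma'\neq0$, $\gamma(-s)=-\gamma(s)$, and $\gamma(s)=s$ for $|s|\geq s_0$ with some $s_0$. Its image is also denoted by $\gamma$. The quotient $(\gamma(s)-\gamma(t))/(s-t)$ is smooth on $\R^2$, has no zeros, and tends to $1$ at infinity. Let $\vartheta(s,t)$ be the continuous branch of its argument that vanishes at infinity. We put
\[
\omega(\gamma)=\max|\vartheta|,\qquad
\Sigma_\gamma=\{\nu_j+\xi^2:\ \xi\in\gamma,\ j\in\mathbb N\}.
\]
For a graph $\gamma(s)=s+ih(s)$ we have $\omega(\gamma)=\arctan\max|h'|$. For a winding contour $\omega(\gamma)$ can be arbitrarily large.

Given a Hilbert space $\Hs$, let $X_\gamma(\Hs)$ be the space of functions
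\begin{equation}\label{rep}
u(x)=\frac1{2\pi}\int_\gamma e^{ix\xi}\hat u(\xi)\,d\xi,\quad x\in\R,\qquad
\|u\|_\gamma:=\|\hat u\circ\gamma\|_{L^2(\R;\Hs)}<\infty.
\end{equation}
The integral over $|s|>s_0$ is understood in the sense of Plancherel. By Lemma~\ref{basic} below, $u$ determines $\hat u$. Functions in $X_\gamma(\Hs)$ may grow exponentially. Set
\[
Du=(u,\partial_xu,d_yu),\qquad \Y=L^2(\Omega)\oplus L^2(\Omega)\oplus L^2(\mathrm T^*\Omega),
\]
where $d_y$ is the differential on $\Omega$ and the norms are given by $\mathfrak h$.

By a \emph{cutoff} we mean a smooth function $\chi(x)$ equal to $0$ for $x\leq1$ and to $1$ for large $x$. We extend it to $\M$ by zero. Let $L^2_\gamma(\M)\subset L^2_{\rm loc}(\M)$ and $H^1_\gamma(\M)\subset H^1_{\rm loc}(\M)$ be the Hilbert spaces with the squared norms
\[
\|(1-\chi)u\|^2_{L^2(\M)}+\|\chi u\|_\gamma^2,\qquad
\|(1-\chi)u\|^2_{H^1(\M)}+\|D(\chi u)\|_\gamma^2.
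\]
The \emph{deformed Laplacian} $\gD$ is the following operator in $L^2_\gamma(\M)$: we have $\gD u=F$ if $u\in H^1_\gamma(\M)$, $F\in L^2_\gamma(\M)$, and
\[
\int_\M\mathsf g^{-1}(du,dv)\dvol=\int_\M Fv\dvol\quad
\text{for all compactly supported }v\in H^1(\M).
\]
For $\gamma=\R$ it coincides with $\Delta$. Its essential spectrum is the set of $\mu$ for which $\gD-\mu$ is not Fredholm.

\begin{defn}\label{adm}
A path $[0,1]\ni\tau\mapsto\mu_\tau\in\C$ with $\mu_0=-1$ is \emph{$\alpha$-admissible} if there are contours $\gamma_\tau$, continuous in $\tau$ in the uniform metric, such that $\gamma_0(s)=s$, $\omega(\gamma_\tau)<\alpha$, and $\mu_\tau\notin\Sigma_{\gamma_\tau}$ for all $\tau$.
\end{defn}

The set $\mathcal A_\alpha$ of \emph{analytic vectors} consists of those $F\in L^2(\M)$ for which some sequence of compactly supported functions converges to $F$ in all the spaces $L^2_\gamma(\M)$ with $\omega(\gamma)<\alpha$. It contains every compactly supported $F\in L^2(\M)$. For $\alpha\leq\pi/4$ it contains the analytic vectors of~\cite{K1}, see Lemma~\ref{vectors}.

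A point $\zeta$ of the surface $Z$ is a number $\mu=\mu(\zeta)$ together with a choice of roots $\kappa_j=\sqrt{\nu_j-\mu}$ such that $\Re\kappa_j>0$ for all large $j$. For a finite set $J\subset\mathbb N$ the sheet $Z^J$ is the copy of $\C\setminus[\nu_1,\infty)$ on which $\Re\kappa_j<0$ exactly for $j\in J$. The physical sheet is $Z^\varnothing$. For $\alpha\leq\pi/2$ we define the open set
\[
Z_\alpha=\{\zeta\in Z:\ \kappa_j\in\Sec_{\pi/2+\alpha}\text{ for all }j\}.
\]
It contains $Z^\varnothing$. On $Z^J$ we have $|\arg\kappa_j|=\pi/2+\frac12|\arg(\mu-\nu_j)|$ for $j\in J$. Therefore
\begin{equation}\label{sheet}
Z_\alpha\cap Z^J=\{\mu:\ 0<|\arg(\mu-\nu_{\max J})|<2\alpha\},\qquad J\neq\varnothing.
\end{equation}

\begin{thm}\label{main}
Let $(\M,\mathsf g)$ have an axial analytic asymptotically cylindrical end of angle $\alpha\in(0,\infty]$. For $F,G\in\mathcal A_\alpha$ and $\mu\notin[0,\infty)$ put $\mathcal R(\mu)=((\Delta-\mu)^{-1}F,G)$.
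\begin{itemize}
\item[1.] If $\omega(\gamma)<\alpha$, then $\gD$ is closed and densely defined, and $\sigma_{ess}(\gD)=\Sigma_\gamma$.

\item[2.] The function $\mathcal R$ continues meromorphically along every $\alpha$-admissible path. The endpoint $\mu_1$ is a pole for some $F,G$ if and only if it is an eigenvalue of ${}^{\gamma_1}\!\Delta$. Such an eigenvalue is isolated and has finite algebraic multiplicity.

\item[3.] Let $\alpha\leq\pi/2$. Then $Z_\alpha$ is connected, and $\mathcal R$ continues to a single-valued meromorphic function on $Z_\alpha$. For each $\zeta\in Z_\alpha$ there is a graph $\gamma$ with $\omega(\gamma)<\alpha$ passing below all the points $i\kappa_j(\zeta)$. For any such $\gamma$, the point $\zeta$ is a pole for some $F,G$ if and only if $\mu(\zeta)$ is an eigenvalue of $\gD$.

\item[4.] Let $\alpha=\infty$. Then every smooth path in $\C\setminus\{\nu_j\}_{j=1}^\infty$ starting at $-1$ is admissible, and $\mathcal R$ continues to a meromorphic function on the universal covering of $\C\setminus\{\nu_j\}_{j=1}^\infty$.

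\item[5.] Assertion 3 is sharp. For any $\M$, $\mathfrak h$, boundary condition, and $\alpha<\pi/2$ there is a metric with an end of angle $\alpha$ that has the following property. For every boundary point $\zeta_0$ of $Z_\alpha$ in $Z$ there are $F,G\in C_c^\infty(\M)$ such that $\mathcal R$ has no meromorphic continuation from $Z_\alpha$ to a neighborhood of $\zeta_0$.
\end{itemize}
\end{thm}

Let us compare this with~\cite{K1}. The complement of the rays $\nu_j+e^{-2i\theta}[0,\infty)$ is the part of $Z$ where $\Re(e^{i\theta}\kappa_j)>0$ for all $j$. For $|\theta|<\alpha$ it lies in $Z_\alpha$. It does not meet $Z^J$ if there are $\ell<j$ with $\ell\notin J$ and $j\in J$. Indeed, for $m>\max J$ the number $-\kappa_j$ is then a positive linear combination of $\kappa_\ell$ and $\kappa_m$, so the three roots cannot lie in one such half-plane. Thus a sheet such as $Z^{\{2\}}$ is out of reach of every dilation, whereas by~\eqref{sheet} it carries the same sectors as $Z^{\{1,2\}}$.

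The metrics in assertion~5 are warped products on the end, and after a shift of $x$ they satisfy the assumptions of~\cite{K1} as well. So $Z_\alpha$ is the largest domain in $Z$ to which continuation is always possible under those assumptions. For $\alpha=\pi/2$ only points over the real axis are missing from $Z$.

We make no claim at the thresholds themselves, where eigenvalues can accumulate~\cite{K2}. We also do not claim that assertion~2 is optimal for $\pi/2\leq\alpha<\infty$, or that different sheets of the universal covering always carry different functions.

\section{Function spaces associated with a contour}\label{s4}

Our Hilbert spaces $\Hs$ have a complex conjugation, and $\langle\cdot,\cdot\rangle_\Hs$ denotes the corresponding \emph{bilinear} form. Let $L>\max|\Im\gamma|$.

\begin{lem}\label{basic}
\begin{itemize}
\item[1.] If $u$ is given by~\eqref{rep}, then $\|e^{-L|x|}u\|_{L^2}\leq C\|\hat u\circ\gamma\|_{L^2}$. If $e^{L|x|}v\in L^2(\R;\Hs)$, then $v$ has the form~\eqref{rep} with its usual Fourier transform $\hat v$, and $\|\hat v\circ\gamma\|_{L^2}\leq C\|e^{L|x|}v\|_{L^2}$. For such $u$ and $v$,
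\begin{equation}\label{pars}
\int_\R\langle u,v\rangle_\Hs\,dx=\frac1{2\pi}\int_\gamma\langle\hat u(\xi),\hat v(-\xi)\rangle_\Hs\,d\xi.
\end{equation}
\item[2.] The function $u$ determines $\hat u$, and $C_c^\infty(\R;\Hs)$ is dense in $X_\gamma(\Hs)$.
\end{itemize}
\end{lem}

\begin{proof}
1. Use Plancherel's theorem on $|s|>s_0$, and the Cauchy-Schwarz inequality and Fubini's theorem on $|s|\leq s_0$. As $\hat v$ is holomorphic for $|\Im\xi|<L$, the segment $[-s_0,s_0]$ in the inversion formula can be replaced by $\gamma([-s_0,s_0])$.

2. Let $u=0$. In~\eqref{pars} take $v$ equal to a constant vector times $e^{-ikx}$ on the half-line $\pm x>0$, and to zero elsewhere, where $\mp\Im k>L$. It follows that the Cauchy integral $\int_\gamma\hat u(\xi)(\xi-k)^{-1}d\xi$ vanishes for $|\Im k|>L$, hence on both components of $\C\setminus\gamma$. Its jump across $\gamma$ is $2\pi i\hat u$ almost everywhere, so $\hat u=0$. Finally, if the right hand side of~\eqref{pars} vanishes for all $v\in C_c^\infty$, then $u=0$ and so $\hat u=0$. This proves the density.
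\end{proof}

Since $\gamma$ is odd, the right hand side of~\eqref{pars} defines a symmetric bilinear form $\langle u,v\rangle$ on $X_\gamma(\Hs)$, which identifies this space with its dual. For the same reason the reflection $x\mapsto-x$ is an isometry of $X_\gamma(\Hs)$, and complex conjugation is an isometry onto $X_{\bar\gamma}(\Hs)$. In particular, $\mathcal A_\alpha$ is invariant under conjugation. By Lemma~\ref{basic} the spaces $L^2_\gamma(\M)$ and $H^1_\gamma(\M)$ do not depend on the cutoff, up to equivalence of norms, and are continuously embedded in $L^2_{\rm loc}$ and $H^1_{\rm loc}$.

We write $X_\gamma=X_\gamma(\Y)$ and let $H^1_\gamma$ be the space of $v\in H^1_{\rm loc}(\R\times\Omega)$ with the norm $\|Dv\|_\gamma$. Convolution in $x$ with a mollifier $\epsilon^{-1}\rho(x/\epsilon)$, $\rho\in C_c^\infty(\R)$, multiplies $\hat v$ by $\hat\rho(\epsilon\xi)$. Differentiating the convolution, and using the uniqueness of $\hat v$, we see that $v\in H^1_\gamma$ exactly when $\hat v$ takes values in $H^1(\Omega)$ and $D(\xi)\hat v\in L^2(\gamma;\Y)$, where
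\[
D(\xi)=(1,i\xi,d_y).
\]
In this case $\widehat{Dv}=D(\xi)\hat v$. The convolutions map $X_\gamma(H^1(\Omega))$ boundedly into $H^1_\gamma$ and converge strongly to the identity in $H^1_\gamma$. Hence, by Lemma~\ref{basic}, compactly supported functions are dense in $H^1_\gamma$.

In~\cite{K1} a function $F\in L^2(\M)$ is called an analytic vector if $F=f$ on $\Pi$, where $f$ is an entire $C^\infty(\Omega)$-valued function and $\|f(z)\|_{L^2(\Omega)}$ decays faster than any power of $|z|$ in each sector $|\arg z|\leq\beta<\pi/4$.

\begin{lem}\label{vectors}
Every such $F$ belongs to $\mathcal A_{\pi/4}$, and hence to $\mathcal A_\alpha$ for all $\alpha\leq\pi/4$.
\end{lem}

\begin{proof}
Let $F_m=e^{-x^2/m}F$ on $\Pi$ and $F_m=F$ elsewhere. Take $\omega(\gamma)<\beta<\pi/4$. For $|\arg z|\leq\beta$ the function $h=(e^{-z^2/m}-e^{-z^2/\ell})f$ satisfies $\|h(z)\|\leq c_{m\ell}(1+|z|)^{-2}$, where $c_{m\ell}\to0$ as $m,\ell\to\infty$. As $0\in\gamma$, every nonzero $\xi\in\gamma$ has $|\arg(\pm\xi)|\leq\omega(\gamma)$ for one of the signs. By analytic continuation from the lower half-plane, $\int_0^\infty e^{-ix\xi}h\,dx$ equals the integral over the ray $\arg z=\mp\beta$. Its norm is therefore at most $Cc_{m\ell}(1+|\xi|)^{-1}$. Thus $F_m$ is a Cauchy sequence in $L^2_\gamma(\M)$, and its limit is $F$. It remains to truncate $F_m$ so far out that the discarded part, multiplied by $e^{mx}$, has $L^2$-norm less than $1/m$.
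\end{proof}

\section{Multiplication by analytic coefficients}\label{s5}

Let $b$ be a function with values in the space $\mathcal L(\Hs)$ of bounded operators, holomorphic near $\Sec_{\beta,R}$, with $\|b\|_\infty=\sup_{\Sec_{\beta,R}}\|b\|<\infty$. Put
\[
\mathsf M_bu(x)=b(x)u(x)\ \text{ for }x>R,\qquad \mathsf M_bu(x)=0\ \text{ for }x\leq R.
\]
Let $K_b^\gamma$ be the operator in $L^2(\R;\Hs)$ that corresponds to $\mathsf M_b$ under the isometry $u\mapsto\hat u\circ\gamma$. By Plancherel's theorem $\|K_b^\R\|\leq\|b\|_\infty$.

\begin{prop}\label{mult}
Let $\omega(\gamma)<\beta<\infty$.
\begin{itemize}
\item[1.] The operator $\mathsf M_b$ is bounded in $X_\gamma(\Hs)$, with norm at most $C(\gamma,\beta,R)\|b\|_\infty$.
\item[2.] If $b(z)\to0$ as $|z|\to\infty$, then the pair $K^\gamma_b$, $K^\R_b$ is a norm limit of pairs of integral operators whose kernels are continuous off the diagonal, are $O((1+|s-t|)^{-1})$, and coincide with each other for $|s|,|t|\geq s_0$.
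\end{itemize}
\end{prop}

\begin{proof}
Fix $\delta>0$ with $\delta\beta<\pi/2$ and let $b_\epsilon=e^{-\epsilon z^\delta}b$. Then $\|b_\epsilon\|_\infty\leq\|b\|_\infty$, and $\mathsf M_{b_\epsilon}u\to\mathsf M_bu$ in $X_\gamma(\Hs)$ for $u\in C_c^\infty$. If $b\to0$, then also $\|b_\epsilon-b\|_\infty\to0$. In view of Lemma~\ref{basic} it is enough to consider $b=O(e^{-c|z|^\delta})$, to prove the bound on $C_c^\infty$, and to show that $K_b^\gamma$ and $K_b^\R$ themselves have kernels as in assertion~2. Below $\omega=\omega(\gamma)$, and the constants $C$ do not depend on $b$.

\emph{The Laplace transform.} For $|\theta|\leq\beta$ let $\Gamma_\theta$ be the path that follows $|z|=R$ from $R$ to $Re^{i\theta}$ and then the ray $\arg z=\theta$. On the Riemann surface of the logarithm define
\[
B(p)=\int_{\Gamma_\theta}e^{-pz}b(z)\,dz,\qquad |\theta+\arg p|\leq\pi/2.
\]
By Cauchy's theorem the value does not depend on $\theta$, and $B$ is holomorphic in $\Sec_{\pi/2+\beta}$. If $|\arg p|\leq\pi/2+\omega$, we can choose $\theta$ with $|\theta+\arg p|\leq\max\{0,\pi/2-(\beta-\omega)\}$. Hence, for any fixed $p_0$,
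\begin{equation}\label{B}
\|B(p)\|+\|pB'(p)\|\leq C\|b\|_\infty|p|^{-1},\qquad|\arg p|\leq\pi/2+\omega,\quad|p|\leq p_0.
\end{equation}
Owing to the decay of $b$, the function $B$ is also bounded on this set. The estimate $\|B(p)\|\leq C\|b\|_\infty|p|^{-1}$ remains true when $|p|$ is large, $\Re p$ is bounded, and $\arg p$ is close to $\pm\pi/2$. To see this, integrate over the ray $R+e^{\mp i\theta_0}\R_+$ with $\theta_0=\min\{\beta,\pi/4\}$.

\emph{The kernel.} Let $\mathcal O$ be the lower component of $\C\setminus\gamma$. The set $\mathcal O\times\gamma$ is simply connected. So it carries a continuous branch $A(\xi,\eta)$ of $\arg(i(\xi-\eta))$ which is the principal one for $\Im\xi<-L$. Fix $\eta=\gamma(t)$. Then $A(\cdot,\eta)$ is harmonic in $\mathcal O$, and it is bounded because $\gamma$ is smooth. Its boundary value at $\gamma(s)$, $s\neq t$, is
\begin{equation}\label{arg}
\vartheta(s,t)+\tfrac\pi2\operatorname{sgn}(s-t).
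\end{equation}
Indeed, this is true for large $|s|$, and hence for all $s\neq t$ by continuity. The maximum principle for bounded harmonic functions gives $|A|\leq\pi/2+\omega$.

Let $u\in C_c^\infty(\R;\Hs)$. For $\Im\xi<-L$, formula~\eqref{rep} and Fubini's theorem yield
\[
\widehat{\mathsf M_bu}(\xi)=\frac1{2\pi}\int_\gamma B(i(\xi-\eta))\hat u(\eta)\,d\eta.
\]
With the branch $A$ the integrand is defined for all $\xi\in\mathcal O$. If $\xi$ stays in a bounded part of $\mathcal O$, then $A(\xi,\eta)\to\mp\pi/2$ as $\eta\to\pm\infty$, and so $B(i(\xi-\eta))$ is uniformly bounded. The left hand side is entire. Consequently the identity extends to $\mathcal O$ and, by dominated convergence, to $\gamma$. Thus $K_b^\gamma$ has the kernel
\[
K(s,t)=\frac1{2\pi}B(p)\gamma'(t),\qquad p=i(\gamma(s)-\gamma(t)),
\]
where $\arg p$ is given by~\eqref{arg}. Since $|p|\asymp|s-t|$, this kernel is bounded and satisfies
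\begin{equation}\label{K}
\|K(s,t)\|\leq C\|b\|_\infty|s-t|^{-1}.
\end{equation}
For $|s|,|t|\geq s_0$ we have $\vartheta=0$, and $K$ equals the kernel of $K_b^\R$. These are the properties required in assertion~2.

\emph{The norm.} Let $I=[-s_0-1,s_0+1]$. By~\eqref{K}, the difference of the kernels of $K_b^\gamma$ and $K_b^\R$ has $L^2$-norm at most $C\|b\|_\infty$ outside $I\times I$. So it suffices to estimate the operator in $L^2(I;\Hs)$ with the kernel $K$; the same estimate then applies to the contour $\R$.

Let $s,t\in I$ and $p_*=i\gamma'(s)(s-t)$, with $\arg p_*=\vartheta(s,s)+\frac\pi2\operatorname{sgn}(s-t)$. We have $|\log p-\log p_*|\leq C|s-t|$. Hence~\eqref{B} gives
\[
\|B(p)\gamma'(t)-B(p_*)\gamma'(s)\|\leq C\|b\|_\infty.
\]
We compute $B(p_*)$ on $\Gamma_\theta$ with $\theta=-\vartheta(s,s)$ and substitute $z=x/\gamma'(s)$ on the ray. With $R_1=2R\max|\gamma'|$ this yields
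\[
K(s,t)=\frac1{2\pi}\int_{R_1}^\infty e^{-ix(s-t)}\,b\bigl(x/\gamma'(s)\bigr)\,dx+O(\|b\|_\infty),\qquad s,t\in I.
\]
The remainder defines an operator of norm at most $C\|b\|_\infty$. The first term takes $\phi\in L^2(I;\Hs)$ to $T(s,s)$, where
\[
T(\sigma,s)=\int_{R_1}^\infty e^{-ixs}\,b\bigl(x/\gamma'(\sigma)\bigr)\check\phi(x)\,dx,\qquad
\check\phi(x)=\frac1{2\pi}\int_Ie^{ixt}\phi(t)\,dt.
\]
Cauchy's inequality gives $\|zb'(z)\|\leq C\|b\|_\infty$ on $\Sec_{\omega,2R}$. Therefore $b(x/\gamma'(\sigma))$ and its derivative in $\sigma$ are $O(\|b\|_\infty)$. The Sobolev inequality in $\sigma$, followed by Plancherel's theorem in $s$, gives
\[
\int_I\|T(s,s)\|^2ds\leq C\int_I\int_\R\bigl(\|T\|^2+\|\partial_\sigma T\|^2\bigr)\,ds\,d\sigma\leq C\|b\|_\infty^2\|\phi\|^2.\qedhere
\]
\end{proof}

Taking $b=1$ and using Lemma~\ref{basic}, we see that multiplication by a cutoff is bounded in all our spaces. It follows that compactly supported functions are dense in $L^2_\gamma(\M)$ and in $H^1_\gamma(\M)$.

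For large $\beta$ we have no bound on $C(\gamma,\beta,R)$ that is uniform in $R$. For instance, if $b=1/z$, then $B(p)$ changes by $\mp2\pi i$ when $p$ goes round the origin, whatever $R$ is. For this reason we cannot treat the tail of the metric by a Neumann series.

\section{Localization of the essential spectrum}\label{s6}

Let $\omega(\gamma)<\beta<\alpha$. Consider the symmetric bilinear forms
\[
\langle u,v\rangle_\M=\int_\M uv\dvol,\qquad
\mathsf q_\mu[u,v]=\int_\M\mathsf g^{-1}(du,dv)\dvol-\mu\langle u,v\rangle_\M.
\]
The contribution of $\Pi$ to $\mathsf q_\mu$ is $\int\langle(a_\infty+b(x))Du,Dv\rangle_\Y\,dx$. Here $a_\infty=\diag(-\mu,1,1)$, and $a_\infty+b$ is the operator of multiplication by $\diag(-\mu\varrho,\varrho\,\mathsf g^{-1})$, where $\varrho$ is the density of $\dvol$ with respect to the product measure. By Definition~\ref{end}, for large $R$ the function $b$ is holomorphic near $\Sec_{\beta,R}$ with values in $\mathcal L(\Y)$, and it tends to zero at infinity.

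By Proposition~\ref{mult} the two forms extend continuously from compactly supported functions to $L^2_\gamma(\M)$ and $H^1_\gamma(\M)$ respectively. The first one embeds $L^2_\gamma(\M)$ in the dual $H^{-1}_\gamma(\M)$ of $H^1_\gamma(\M)$. Compactly supported $L^2$-functions are dense in this dual, as their annihilator is trivial. The second form defines a bounded operator
\[
P_\gamma(\mu):H^1_\gamma(\M)\to H^{-1}_\gamma(\M),
\]
holomorphic in $\mu$. The operator $\gD-\mu$ is the restriction of $P_\gamma(\mu)$ to the preimage of $L^2_\gamma(\M)$. For every cutoff $\chi$ we have
\begin{equation}\label{comm}
\mathsf q_\mu[\chi u,v]-\mathsf q_\mu[u,\chi v]=\int_\M\bigl(u\,\mathsf g^{-1}(d\chi,dv)-v\,\mathsf g^{-1}(du,d\chi)\bigr)\dvol.
\end{equation}
By Rellich's theorem the right hand side defines a compact operator $H^1_\gamma(\M)\to H^{-1}_\gamma(\M)$.

\begin{thm}\label{ess}
Let $\omega(\gamma)<\alpha$. For $\mu\notin\Sigma_\gamma$ the operator $P_\gamma(\mu)$ is Fredholm of index zero. The operator $\gD$ is closed and densely defined, and $\sigma_{ess}(\gD)=\Sigma_\gamma$.
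\end{thm}

We shall use three standard facts about bounded operators between Hilbert spaces.
\begin{itemize}
\item[(F1)] An operator $A$ has closed range and finite-dimensional kernel if and only if every weakly null sequence $u_m$ with $Au_m\to0$ tends to zero in norm.
\item[(F2)] The index, finite or not, is locally constant on the set of such operators~\cite[Theorem~IV.5.17]{Kato}.
\item[(F3)] A holomorphic family of Fredholm operators on a connected open set, invertible at one point, has a meromorphic inverse whose principal parts have finite rank~\cite[Theorem~C.8]{DZ}.
\end{itemize}

We begin with a model problem on the whole cylinder. Let $\mu\notin\Sigma_\gamma$. Then $|\xi^2+\nu_j-\mu|\geq c(1+|\xi|^2+\nu_j)$ for all $\xi\in\gamma$ and all $j$. Therefore
\[
E(\xi)=D(\xi)(\xi^2+\Delta_\Omega-\mu)^{-1}D(-\xi)^t
\]
is a bounded continuous function on $\gamma$ with values in $\mathcal L(\Y)$. Here $D(-\xi)^t$ is the transpose of $D(-\xi):H^1(\Omega)\to\Y$. Let $E_\gamma$ be the operator in $X_\gamma$ that multiplies $\hat U$ by $E(\xi)$. Since $D(-\xi)^ta_\infty D(\xi)=\xi^2+\Delta_\Omega-\mu$, for $v\in H^1_\gamma$ and $W\in X_\gamma$ we have
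\begin{equation}\label{model}
\langle(a_\infty+\mathsf M_b)Dv,Dw\rangle=\langle W,Dw\rangle\ \ \forall w\in H^1_\gamma
\quad\Longrightarrow\quad(1+E_\gamma\mathsf M_b)Dv=E_\gamma W.
\end{equation}

\begin{lem}\label{fred}
Let $R$ be so large that $\|b\|_\infty\max\{1,\|E_\gamma\|\}\leq1/2$. Then for all complex $t$ with $|t|<2$ the operator $1+tE_\gamma\mathsf M_b$ in $X_\gamma$ is Fredholm of index zero.
\end{lem}

\begin{proof}
Let $S=d_y(\Delta_\Omega+1)^{-1/2}$ and $E_0=\diag(0,0,SS^*)\in\mathcal L(\Y)$. Then $\|E_0\|\leq1$. The operator $E(\xi)-E_0$ is compact in $\Y$ for each $\xi\in\gamma$. Indeed, its last diagonal entry is $(1+\mu-\xi^2)S(\xi^2+\Delta_\Omega-\mu)^{-1}S^*$, and in the other entries the resolvent is accompanied by at most one factor $d_y$ or $d_y^t$.

Identify $X_\gamma$ with $L^2(\R;\Y)$. Call a bounded sequence $\phi_m$ in this space \emph{negligible} if $\|\int\psi\phi_m\,ds\|_\Y\to0$ for every scalar $\psi\in L^2(\R)$. Approximation by simple functions shows that the same then holds for every $\psi$ in the Bochner space $L^2(\R;\mathcal L(\Y))$. We need three properties.

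(a) \emph{If $\phi_m\to0$ weakly, then $(E_\gamma-E_0)\phi_m$ is negligible.} This holds because $\psi\,(E\circ\gamma-E_0)$ is an $L^2$-limit of simple functions whose values are compact operators.

(b) \emph{Every operator $\mathsf M_c$ as in Proposition~\ref{mult} preserves negligible sequences.} It suffices to test with the dense set of functions $\psi(s)=\hat v(-\gamma(s))\gamma'(s)/2\pi$, $v\in C_c^\infty(\R)$. By~\eqref{pars} the quantity to be estimated is
\[
\int_R^\infty v\,c\,U_m\,dx=\frac1{2\pi}\int_\gamma\Bigl(\int_R^\infty e^{ix\xi}v(x)c(x)\,dx\Bigr)\hat U_m(\xi)\,d\xi.
\]
The inner integral is $O((1+|\xi|)^{-1})$ in operator norm, by integration by parts. So the expression tends to zero if $U_m$ is negligible.

(c) \emph{If $\phi_m$ is negligible, then $(K_b^\gamma-K_b^\R)\phi_m\to0$ in norm.} By Proposition~\ref{mult}.2 we may replace $K_b^\gamma-K_b^\R$ by an operator with a kernel $k\in L^2(\R^2;\mathcal L(\Y))$. Then $\int k(s,s')\phi_m(s')\,ds'\to0$ for almost every $s$, with the square integrable majorant $C\|k(s,\cdot)\|_{L^2}$.

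Now let $U_m\to0$ weakly and $(1+tE_\gamma\mathsf M_b)U_m\to0$. By (a) the sequence $(1+tE_0\mathsf M_b)U_m$ is negligible. As $\|tE_0b\|_\infty<1$, the operator $1+tE_0\mathsf M_b$ has the inverse $1+\mathsf M_c$ with the bounded holomorphic function $c=(1+tE_0b)^{-1}-1$. By (b) the sequence $U_m$ is negligible. By (c) we get $(1+tE_\gamma K_b^\R)U_m\to0$. Since $\|tE_\gamma K_b^\R\|<1$, we conclude that $U_m\to0$. Thus (F1) applies for all $|t|<2$, and by (F2) the index is the same as at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ess}]
\emph{The Fredholm property.} Let $\mu\notin\Sigma_\gamma$. Take $R$ as in Lemma~\ref{fred} and a cutoff $\chi$ vanishing for $x\leq R+2$. Suppose that $u_m\to0$ weakly in $H^1_\gamma(\M)$ and $P_\gamma(\mu)u_m\to0$. By~\eqref{comm}, both $P_\gamma(\mu)\chi u_m$ and $P_\gamma(\mu)(1-\chi)u_m$ tend to zero. Testing the second of these on $\overline{(1-\chi)u_m}$ and using Rellich's theorem, we find that $(1-\chi)u_m\to0$ in $H^1(\M)$.

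Let $\tilde\chi$ be a cutoff equal to $1$ near $\operatorname{supp}\chi$. The functionals $w\mapsto\mathsf q_\mu[\chi u_m,\tilde\chi w]$ on $H^1_\gamma$ tend to zero in norm. By the Hahn-Banach theorem they have the form $\langle W_m,Dw\rangle$ with $W_m\to0$ in $X_\gamma$. Now~\eqref{model}, Lemma~\ref{fred} and (F1) give $D(\chi u_m)\to0$. Hence $u_m\to0$, so $P_\gamma(\mu)$ has closed range and finite-dimensional kernel. As $\mathsf q_\mu$ is symmetric, the annihilator of the range is the kernel, and the index is zero.

Fix $\mu_*\notin\Sigma_\gamma$. By the density of $L^2_\gamma(\M)$ in $H^{-1}_\gamma(\M)$, there is a bounded finite rank operator $N$ in $L^2_\gamma(\M)$ such that $P_\gamma(\mu_*)+N$ is invertible. The restriction of its inverse to $L^2_\gamma(\M)$ is a bounded inverse of $\gD-\mu_*+N$ with dense range. So $\gD$ is closed and densely defined. The kernel of $\gD-\mu$ is that of $P_\gamma(\mu)$, and its range is the intersection of the range of $P_\gamma(\mu)$ with $L^2_\gamma(\M)$. Therefore $\sigma_{ess}(\gD)\subset\Sigma_\gamma$.

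\emph{The reverse inclusion.} Let $\mu=\nu_j+\xi_0^2$ with $\xi_0\in\gamma$, and let $\Phi$ be a normalized eigenfunction of $\Delta_\Omega$ for $\nu_j$. Define $v_m$ by $\hat v_m=\phi_m\Phi$, where $\|\phi_m\circ\gamma\|_{L^2}=1$ and the supports of $\phi_m$ shrink to $\xi_0$. Then $\widehat{Dv_m}$ is bounded in $L^2$ and tends to zero in $L^1$. Hence $v_m\to0$ in $H^1_{\rm loc}$. Also $\mathsf M_bDv_m\to0$ in $X_\gamma$, because the approximating operators in Proposition~\ref{mult}.2 are bounded from $L^1$ to $L^2$. Finally, $(\xi^2+\Delta_\Omega-\mu)\hat v_m=(\xi^2-\xi_0^2)\hat v_m\to0$. With~\eqref{comm} this shows that $P_\gamma(\mu)u_m\to0$ for $u_m=\chi v_m$.

Since $v_m-\chi(x)v_m-\chi(-x)v_m\to0$, we may assume that $\|u_m\|_\gamma\geq1/3$, after passing to a subsequence and, if necessary, reflecting $x$ and $\xi_0$. The functions $w_m=(P_\gamma(\mu_*)+N)^{-1}P_\gamma(\mu)u_m$ tend to zero in $H^1_\gamma(\M)$, and
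\[
(\gD-\mu)(u_m-w_m)=(N+\mu-\mu_*)w_m\to0\quad\text{in }L^2_\gamma(\M).
\]
The sequence $u_m-w_m$ tends to zero weakly but not in norm. Hence $\gD-\mu$ is not Fredholm.
\end{proof}

\section{Meromorphic continuation of the resolvent matrix elements}\label{s7}

Let $\pm k_j$ be the square roots of $\mu-\nu_j$. We call two contours $\gamma,\tilde\gamma$ \emph{$\mu$-compatible} if all the points $\pm k_j$ lie in the unbounded components of $\C\setminus(\gamma\cup\tilde\gamma)$. When $P_\gamma(\mu)$ is invertible and $F,G\in\mathcal A_\alpha$, we put
\[
\mathcal R_\gamma(\mu)=\langle P_\gamma(\mu)^{-1}F,\overline G\rangle_\M.
\]
For $\gamma=\R$ this is $\mathcal R(\mu)$.

\begin{prop}\label{change}
Let $\gamma,\tilde\gamma$ be $\mu$-compatible, and let $\omega(\gamma),\omega(\tilde\gamma)<\alpha$. Then $P_\gamma(\mu)$ and $P_{\tilde\gamma}(\mu)$ have the same kernel. If it is trivial, then $\mathcal R_\gamma(\mu)=\mathcal R_{\tilde\gamma}(\mu)$.
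\end{prop}

\begin{proof}
Choose $L$, $\beta$ and $R$ to suit both contours. We regard $X_\gamma$ and $X_{\tilde\gamma}$ as subspaces of $L^2_{\rm loc}(\R;\Y)$ and denote their intersection by $X$.

\emph{The operators $E_\gamma$ and $E_{\tilde\gamma}$ agree on $X$.} Let $f\in X_\gamma(\C)\cap X_{\tilde\gamma}(\C)$. For $k\notin\gamma$ let $r_\gamma(k)f\in X_\gamma(\C)$ have the transform $\hat f(\xi)/(\xi-k)$. It solves $-iu'-ku=f$. Hence $r_\gamma(k)f-r_{\tilde\gamma}(k)f=c(k)e^{ikx}$, where $c$ is holomorphic outside $\gamma\cup\tilde\gamma$. By Lemma~\ref{basic}.1 we have $c(k)=0$ for $|\Im k|>L$. So $c$ vanishes on the unbounded components, in particular at $\pm k_j$.

For $W\in X$ we have $E_\gamma W=Dv_\gamma$ with $v_\gamma\in H^1_\gamma$. The coefficient of $v_\gamma$ along a real normalized eigenfunction $\Phi$ with eigenvalue $\nu_j$ has the transform
\[
\frac{\hat f_0(\xi)-i\xi\hat f_1(\xi)}{\xi^2-k_j^2},\qquad
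f_0=\langle W,(\Phi,0,d_y\Phi)\rangle_\Y,\quad f_1=\langle W,(0,\Phi,0)\rangle_\Y.
\]
Here $k_j\neq0$ because $0\in\gamma$. By partial fractions this coefficient is a linear combination of $r_\gamma(\pm k_j)f_0$ and $r_\gamma(\pm k_j)f_1$. Therefore $v_\gamma=v_{\tilde\gamma}$.

\emph{If $U\in X_\gamma$ and $(1+E_\gamma\mathsf M_b)U\in X$, then $U\in X$.} By Lemmas~\ref{fred} and~\ref{basic} there is a finite sum $N=\sum\langle\cdot,f_\ell\rangle g_\ell$ with $f_\ell,g_\ell\in C_c^\infty(\R;\Y)$ such that $1+E_\gamma\mathsf M_b+N$ is invertible in $X_\gamma$. The operators $A=E_\gamma\mathsf M_b+N$ in $X_\gamma$ and $\tilde A=E_{\tilde\gamma}\mathsf M_b+N$ in $X_{\tilde\gamma}$ agree on $X$ and preserve it. Put $V=(1+A)U\in X$. By Lemma~\ref{fred} and (F3) the functions
\[
(1+tA)^{-1}V\in X_\gamma,\qquad(1+t\tilde A)^{-1}V\in X_{\tilde\gamma}
\]
are meromorphic in $|t|<2$. They have the same Taylor coefficients at $t=0$, so they coincide in $L^2_{\rm loc}$. The first is regular at $t=1$, with the value $U$. Comparing the Laurent coefficients at $t=1$, we get $U\in X_{\tilde\gamma}$.

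\emph{Conclusion.} Let $P_\gamma(\mu)u=F$ with a compactly supported $F\in L^2(\M)$, and let $\chi$ be a cutoff vanishing for $x\leq R+2$. By~\eqref{comm} the function $v=\chi u$ satisfies the hypothesis of~\eqref{model} with a compactly supported $W\in L^2(\R;\Y)$. Then $E_\gamma W\in X$, and so $D(\chi u)\in X$. Thus $u\in H^1_{\tilde\gamma}(\M)$. Testing on compactly supported functions, we obtain $P_{\tilde\gamma}(\mu)u=F$.

The case $F=0$ and the symmetry between the contours give the equality of the kernels. If they are trivial, both operators are invertible by Theorem~\ref{ess}, and $\mathcal R_\gamma(\mu)=\mathcal R_{\tilde\gamma}(\mu)$ for compactly supported $F,G$. The definition of $\mathcal A_\alpha$ lets us pass to the limit on both sides.
\end{proof}

\begin{lem}\label{graph}
Let $\alpha\leq\pi/2$. The set $Z_\alpha$ is connected. For every $\zeta\in Z_\alpha$ there is an odd real function $h\in C_c^\infty(\R)$ with $\max|h'|<\tan\alpha$ whose graph passes strictly below all the points $k_j=i\kappa_j(\zeta)$.
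\end{lem}

\begin{proof}
Let $J\neq\varnothing$ and $m=\max J$. Each of the two sectors in~\eqref{sheet} borders on the interval $(\nu_m,\nu_{m+1})$. There $\kappa_1,\dots,\kappa_m$ are imaginary and nonzero, and the other roots are positive, so these border points belong to $Z_\alpha$. Crossing the interval we enter the sheet labelled by $\{1,\dots,m\}\setminus J\subset\{1,\dots,m-1\}$. By induction we reach the physical sheet. Since $Z_\alpha$ is open and the union of the sheets is dense, $Z_\alpha$ is connected.

Write $k_j=\xi_j+i\eta_j$. Then $\eta_j\to+\infty$, and
\begin{equation}\label{roots}
2\xi_j\eta_j=\Im\mu,\qquad2\xi_j^2=|\mu-\nu_j|+\Re\mu-\nu_j.
\end{equation}
In particular $|\xi_j|$ is nonincreasing in $j$, and strictly decreasing as long as it is positive. If all $\eta_j>0$, take $h=0$. Otherwise let $m$ be the largest index with $\eta_m\leq0$. The condition $\kappa_m\in\Sec_{\pi/2+\alpha}$ says that $\xi_m\neq0$ and $|\eta_m/\xi_m|<\tan\alpha$. The odd function
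\[
h_0(s)=\frac{s\,\Im\mu}{2\max\{s^2,\xi_m^2\}}
\]
tends to zero at infinity and has the Lipschitz constant $|\eta_m/\xi_m|$. By~\eqref{roots}, $h_0(\xi_j)=\eta_j$ for $j\leq m$, and $h_0(\xi_j)=\eta_j\xi_j^2/\xi_m^2<\eta_j$ for $j>m$. The numbers $|\xi_1|,\dots,|\xi_m|$ are distinct and positive, so some odd function in $C_c^\infty(\R)$ is negative at $\xi_1,\dots,\xi_m$. Adding a small multiple of it to $h_0$ makes all the inequalities strict, with a uniform margin. We then cut off at infinity and mollify, keeping the Lipschitz constant below $\tan\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assertions 1--4]
Assertion~1 is contained in Theorem~\ref{ess}.

2. Fix $\tau_0$ and $L>\max|\Im\gamma_{\tau_0}|$. For $\mu=\mu_{\tau_0}$ only finitely many of the points $\pm k_j$ lie in the strip $|\Im\xi|\leq L+1$. Each of them can be joined to the exterior of the strip by an arc that misses $\gamma_{\tau_0}$. Small neighborhoods of these arcs also miss the nearby contours. Hence there are an interval $I$ about $\tau_0$ and a disk $\mathcal U\supset\{\mu_\tau:\tau\in I\}$ such that any two of the contours $\gamma_\tau$, $\tau\in I$, are $\mu$-compatible for all $\mu\in\mathcal U$.

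Consider the property that $P_{\gamma_\tau}(\mu)$ is invertible in a punctured neighborhood of $\mu_\tau$. By Proposition~\ref{change} and (F3), it holds for all $\tau\in I$ or for none. It holds for $\tau=0$, and therefore for all $\tau\in[0,1]$. The functions $\mathcal R_{\gamma_\tau}$, $\tau\in I$, are then one and the same meromorphic function on $\mathcal U$. So the germs of $\mathcal R_{\gamma_\tau}$ at $\mu_\tau$ form a continuation of $\mathcal R$ along the path.

If $\mu_1$ is not an eigenvalue of ${}^{\gamma_1}\!\Delta$, then $P_{\gamma_1}(\mu_1)$ is invertible and there is no pole. If it is an eigenvalue, then $P_{\gamma_1}(\mu)^{-1}$ has a pole at $\mu_1$. Compactly supported functions are dense in $H^{-1}_{\gamma_1}(\M)$, so the leading Laurent coefficient has a nonzero matrix element between two of them. The resolvent of ${}^{\gamma_1}\!\Delta$ is the restriction of $P_{\gamma_1}(\mu)^{-1}$. By (F3) the eigenvalue is isolated and its Riesz projection has finite rank.

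3. Given $\zeta\in Z_\alpha$, take the graph $\gamma$ from Lemma~\ref{graph}. The same graph serves for all nearby points of $Z_\alpha$. If two odd graphs pass below all the $k_j$, they pass above all the $-k_j$. Vertical rays from these points then show that the graphs are $\mu(\zeta)$-compatible. By Proposition~\ref{change}, neither the invertibility of $P_\gamma(\mu(\zeta))$ nor the value $\mathcal R_\gamma(\mu(\zeta))$ depends on the choice of $\gamma$. On the physical sheet we may take $\gamma=\R$. As $Z_\alpha$ is connected, (F3) shows that invertibility fails only on a discrete set, and that $\zeta\mapsto\mathcal R_\gamma(\mu(\zeta))$ is a meromorphic continuation of $\mathcal R$. The poles are identified as in assertion~2.

4. Let $\mu_\tau$ be a smooth path that avoids the thresholds, with $\mu_0=-1$. Let $k_j(\tau)=\sqrt{\mu_\tau-\nu_j}$ be the continuous roots with $\Im k_j(0)>0$. They are bounded away from zero uniformly in $j$ and $\tau$, and $|\Re k_j(\tau)|^2\leq|\mu_\tau|$ by~\eqref{roots}. So there is an even function $\varphi\in C^\infty(\C;[0,1])$ which equals $1$ at all the points $\pm k_j(\tau)$, and vanishes near $0$ and for large $|\Re\xi|$. The equation
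\[
\frac{d\xi}{d\tau}=\frac{\varphi(\xi)}{2\xi}\,\frac{d\mu_\tau}{d\tau}
\]
has a smooth, bounded and odd right hand side. Its flow $\Theta_\tau$ consists of odd diffeomorphisms of $\C$ that fix the points with large $|\Re\xi|$. All the functions $\pm k_j(\tau)$ are solutions. Hence $\gamma_\tau=\Theta_\tau|_\R$ are contours that never meet $\pm k_j(\tau)$, that is, $\mu_\tau\notin\Sigma_{\gamma_\tau}$. Since $\omega(\gamma_\tau)<\infty$, the path is admissible. Homotopic smooth paths are smoothly homotopic, so assertion~2 and the monodromy theorem complete the proof.
\end{proof}

\section{Metrics with a natural boundary}\label{s8}

It remains to prove assertion~5. We combine Baire's theorem with the classical fact that a term $e^{-ax}$ in a potential produces a pole of the Jost solution at $\kappa=-a/2$; see e.g.~\cite{Ne}.

Fix $\alpha<\pi/2$ and write $\Sec=\Sec_{\pi/2+\alpha}$. Let $\mathcal W_0$ be the real vector space of finite sums $\sum c_\ell e^{-a_\ell z}$, $a_\ell\in\Sec_{\pi/2-\alpha}$, that are real on $\R_+$. Let $\mathcal W$ be its closure among the holomorphic functions on $\Sec_\alpha$ in the norm
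\[
\sup_{z\in\Sec_\alpha}(1+|z|)^2\bigl(|w(z)|+|w'(z)|+|w''(z)|\bigr).
\]
Given $w\in\mathcal W$, take any metric on $\M$ that equals $dx\otimes dx+e^{2w(x)}\mathfrak h$ for $x\geq1$. Its end has angle $\alpha$. If $\Delta_\Omega\Phi=\nu_j\Phi$, then $u=e^{-nw/2}\psi(x)\Phi$ solves $\Delta u=\mu u$ for $x>1$ exactly when
\begin{equation}\label{ode}
\psi''=(\kappa^2+q)\psi,\qquad\kappa^2=\nu_j-\mu,\qquad
q=\frac n2w''+\frac{n^2}4(w')^2+\nu_j(e^{-2w}-1).
\end{equation}

For $\kappa\in\Sec$ choose $|\theta|<\alpha$ with $\Re(e^{i\theta}\kappa)>0$, and solve
\[
\phi(z)=1+\int_0^{e^{i\theta}\infty}\frac{1-e^{-2\kappa s}}{2\kappa}\,q(z+s)\phi(z+s)\,ds,\qquad z\in\Sec_\alpha,
\]
by iteration. Since $|q(z)|\leq C(1+|z|)^{-2}$, the $m$-th term is bounded by $(C'/|\kappa|)^m/m!$. It is holomorphic in $z$ and $\kappa$, and independent of $\theta$ by Cauchy's theorem. We obtain the Jost solution $\psi_j(x,\kappa)=e^{-\kappa x}\phi(x)$ of~\eqref{ode}. It is holomorphic in $\kappa\in\Sec$ and continuous in $w\in\mathcal W$. For $\Re\kappa>0$ it is asymptotic to $e^{-\kappa x}$ and spans the solutions that are square integrable at infinity. Also $\psi_j(3,\kappa)\neq0$ for large $\kappa>0$.

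\begin{lem}\label{baire}
There is $w\in\mathcal W$ such that none of the functions $\psi_j'(3,\kappa)/\psi_j(3,\kappa)$, $j\in\mathbb N$, has a meromorphic continuation from $\Sec$ to a neighborhood of any point of $\partial\Sec$.
\end{lem}

\begin{proof}
Let $j,N\in\mathbb N$, and let $\mathcal U$ be an open disk with rational center and radius that meets $\partial\Sec$. Let $\mathcal F=\mathcal F(j,N,\mathcal U)$ be the set of $w$ for which there is a holomorphic function $m$ on $\mathcal U$ such that
\begin{equation}\label{weyl}
|m|\leq N,\qquad\psi_j'(3,\kappa)=m(\kappa)\psi_j(3,\kappa)\quad\text{for }\kappa\in\mathcal U\cap\Sec.
\end{equation}
Any $w$ that violates the conclusion lies in one of these countably many sets. They are closed by Montel's theorem. By Baire's theorem it suffices to show that $\mathcal F$ contains no neighborhood of a point $w_0=\sum_{\ell=3}^pc_\ell e^{-a_\ell z}\in\mathcal W_0$.

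Choose a nonreal $a\in\Sec_{\pi/2-\alpha}$ with $-a/2\in\mathcal U$ which is not in the additive semigroup generated by $a_3,\dots,a_p$. Put $a_1=a$, $a_2=\bar a$, $c_1=c_2=\epsilon>0$, and $w_\epsilon=\sum_{\ell=1}^pc_\ell e^{-a_\ell z}$. Let $\mathbf a=(a_1,\dots,a_p)$. In the variables $t_\ell=c_\ell e^{-a_\ell x}$ the potential $q$ of $w_\epsilon$ is an entire function $\sum_{r\neq0}Q_rt^r$, where $r$ is a multiindex and the $Q_r$ do not depend on $\epsilon$. For $e_1=(1,0,\dots,0)$ we have $Q_{e_1}=na^2/2-2\nu_j\neq0$, because $a^2$ is not real.

We look for a solution $e^{-\kappa x}\Psi(t,\kappa)$ of~\eqref{ode} with $\Psi=\sum\Psi_r(\kappa)t^r$. This leads to
\[
\Psi_0=1,\qquad(\mathbf a\cdot r)(\mathbf a\cdot r+2\kappa)\Psi_r=\sum_{0\neq r'\leq r}Q_{r'}\Psi_{r-r'}.
\]
Let $T>0$, and let $\kappa$ vary in a compact set that avoids the discrete set $\{-\mathbf a\cdot r/2:r\neq0\}$. For large $|r|$ the factor on the left exceeds $\sum|Q_{r'}|T^{|r'|}$ in modulus. By induction $|\Psi_r|\leq C_TT^{-|r|}$. Hence $\Psi$ is entire in $t$ and holomorphic in $\kappa$ off that discrete set. For $\Re\kappa>0$ the solution $e^{-\kappa x}\Psi$ is asymptotic to $e^{-\kappa x}$, so it is a continuation of $\psi_j$. If $w_\epsilon\in\mathcal F$, then~\eqref{weyl} extends to this continuation, and $|\psi_j'(3,\kappa)|\leq N|\psi_j(3,\kappa)|$ at all regular points $\kappa\in\mathcal U$.

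By the choice of $a$ and a comparison of real parts, $\mathbf a\cdot r=a$ only for $r=e_1$. The recursion then shows that each $\Psi_r$ has at most a simple pole at $-a/2$, and has none if $r_1=0$. So near $\kappa=-a/2$ we have
\[
\Psi(t,\kappa)=\Psi^0(t,\kappa)+\frac{t_1}{2\kappa+a}\Psi^1(t),\qquad\Psi^0(0,\kappa)=1,\quad\Psi^1(0)=Q_{e_1}/a\neq0,
\]
with holomorphic $\Psi^0$ and $\Psi^1$. Fix $\sigma\in\C\setminus\{0\}$, define $\kappa$ by $2\kappa+a=\epsilon/\sigma$, and let $\epsilon\to0$. The solution converges locally in $x$, with its derivatives, to
\[
\psi^\sigma(x)=e^{ax/2}\Psi^0(t^0(x),-a/2)+\sigma e^{-ax/2}\Psi^1(t^0(x)),
\]
where $t^0(x)$ is the value of $t$ for $\epsilon=0$. As $\sigma$ is arbitrary, both terms solve~\eqref{ode} with $w=w_0$ and $\kappa=-a/2$. They are linearly independent, since $t^0(x)\to0$ as $x\to+\infty$. We can therefore choose $\sigma\neq0$ such that $|(\psi^\sigma)'(3)|>N|\psi^\sigma(3)|$. Then $w_\epsilon\notin\mathcal F$ for all small $\epsilon$, while $w_\epsilon\to w_0$ in $\mathcal W$.
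\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assertion 5]
Take the metric given by the function $w$ of Lemma~\ref{baire}, and let $\zeta_0\in\partial Z_\alpha$. Then $\kappa_j(\zeta_0)\in\partial\Sec$ for some $j$. This means that $\mu(\zeta_0)=\nu_j$ or $|\arg(\mu(\zeta_0)-\nu_j)|=2\alpha$, so there is only one such $j$. Thus $\kappa_j$ is a local coordinate at $\zeta_0$ in which $Z_\alpha$ is given by $\kappa_j\in\Sec$.

Let $\Phi$ be a real normalized eigenfunction for $\nu_j$. Choose $\mu_*<0$ such that $\psi_j(3,\kappa_*)\neq0$, where $\kappa_*=\sqrt{\nu_j-\mu_*}>0$. With a cutoff $\chi$ equal to $1$ for $x\geq2$, put
\[
F=(\Delta-\mu_*)\bigl(\chi e^{-nw/2}\psi_j(\cdot,\kappa_*)\Phi\bigr).
\]
This function is smooth and supported in $1\leq x\leq2$. For $\mu\notin[0,\infty)$ the function
\[
v(x,\mu)=e^{nw(x)/2}\bigl(((\Delta-\mu)^{-1}F)(x,\cdot),\Phi\bigr)_{L^2(\Omega)}
\]
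is a square integrable solution of~\eqref{ode} on $x>2$. Hence
\begin{equation}\label{last}
v'(3,\mu)\psi_j(3,\kappa_j)=v(3,\mu)\psi_j'(3,\kappa_j),\qquad v(3,\mu_*)\neq0.
\end{equation}

Let $v_1,v_2$ be the solutions of~\eqref{ode} with Cauchy data $(1,0)$ and $(0,1)$ at $x=3$. They are entire in $\mu$. Choose real $g_1,g_2\in C_c^\infty(2,\infty)$ such that the matrix $(\int g_\ell v_k\,dx)$ is invertible at $\mu_*$. Its inverse is then meromorphic in $\C$. The integrals $\int g_\ell v\,dx$ are the matrix elements $\mathcal R$ for $F$ and $G_\ell=e^{-nw/2}g_\ell\Phi$. So $v(3,\cdot)$ and $v'(3,\cdot)$ are linear combinations of these two matrix elements with coefficients meromorphic in $\mu\in\C$.

By assertion~3 both functions continue to $Z_\alpha$, and the identity in~\eqref{last} persists there. If both matrix elements continued to a neighborhood of $\zeta_0$, then $v'(3,\cdot)/v(3,\cdot)$ would continue $\psi_j'(3,\kappa)/\psi_j(3,\kappa)$ meromorphically to a neighborhood of $\kappa_j(\zeta_0)\in\partial\Sec$. This contradicts Lemma~\ref{baire}.
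\end{proof}

\end{document}
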